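\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{ex}{Example}
\newcommand{\gt}{\mathfrak}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\begin{center}
{\Large\bf The index of centralisers\\ in the basic classical Lie superalgebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Introduction}

Let $\gt q=\gt q_0\oplus\gt q_1$ be a finite-dimensional complex Lie
superalgebra. The stabiliser $\gt q_\xi$ of a covector $\xi\in\gt q^*$ is the
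kernel of the bilinear form $\xi([a,b])$. Suppose that $\xi$ is even, i.e.,
$\xi(\gt q_1)=0$. Then this form is the orthogonal sum of a skew-symmetric form
on $\gt q_0$ and a symmetric form on $\gt q_1$. Define the {\it even} and the
{\it odd index} of $\gt q$ by
$$
\ind_i\gt q=\min_{\xi\in\gt q_0^*}\dim(\gt q_\xi\cap\gt q_i),\qquad i=0,1.
$$
The even index is the index of the Lie algebra $\gt q_0$ in the sense of Dixmier
\cite[11.1.6]{Di}. The odd index is the corank of the matrix $([y_i,y_j])$ over
$S(\gt q_0)$, where $\{y_i\}$ is a basis of $\gt q_1$. It has a bearing on the
structure of the enveloping algebra: by a theorem of Bell \cite{Be},
$U(\gt q)$ is a prime ring whenever $\ind_1\gt q=0$.

\'Elashvili conjectured that every centraliser in a reductive Lie algebra has
index equal to the rank of that algebra. This is now a theorem. Several classes
of nilpotent elements were treated by Panyushev \cite{Pa}, the classical algebras
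by Yakimova \cite{Ya}, and the exceptional ones by de Graaf \cite{dG}; see also
Charbonnel and Moreau \cite{CM}.

Now let $\gt g$ be $\gt{gl}(m|n)$ or a basic classical Lie superalgebra with
$\gt g_1\ne0$, i.e., one of
$$
\gt{sl}(m|n)\ (m\ne n),\quad \gt{psl}(n|n)\ (n\ge2),\quad \gt{osp}(m|2n),\quad
D(2,1;\alpha),\quad G(3),\quad F(4),
$$
see \cite{Ka}. Set $\rk\gt g=\rk\gt g_0$. A generic element of a Cartan subalgebra
shows that $\ind_0\gt g=\rk\gt g$ and $\ind_1\gt g=0$. Let $\gt g_e$ be the
centraliser of a nilpotent element $e\in\gt g_0$. The theorem just quoted gives
$\ind_0\gt g_e=\rk\gt g$. Thus the analogue of \'Elashvili's conjecture for
superalgebras is a question about the odd part.

\vskip1ex
\noindent{\bf Problem.} {\it Is it true that $\ind_1\gt g_e=0$ for every
nilpotent $e\in\gt g_0$? If not, what is $\ind_1\gt g_e$?}
\vskip1ex

The structure of $\gt g_e$ has been studied by Hoyt \cite{Ho}, and its centre by
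Han \cite{Ha}. Goodwin and Renforth \cite{GR} recently proposed to determine the
index for important classes of superalgebras and obtained a bound for Borel
subalgebras. To our knowledge, the case of centralisers has remained open.

We solve the problem for all $\gt g$ and $e$. In type $A$ the odd index is always
zero. In the other types, $\gt g_1$ is the tensor product of an orthogonal module
$U$ and a symplectic module $W$. Let $o_1\ge o_2\ge\dots\ge o_r$ be the
{\it odd} sizes of Jordan blocks of $e$ in $U$, and put $o_{r+1}=0$. Then
\begin{quote}
{\it $\ind_1\gt g_e$ is the number of Jordan blocks of $e$ in $W$ whose size
lies in one of the open intervals $(o_2,o_1),\ (o_4,o_3),\ \dots$}
\end{quote}
Consequently, the analogue of \'Elashvili's conjecture is true in type $A$, for
$\gt{osp}(1|2n)$ and for $\gt{osp}(2|2n)$. It is false for every other basic
classical superalgebra, and the odd index can be arbitrarily large.

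The proof consists in counting homomorphisms between first order deformations
$e+\eps x$. The study of nilpotent elements through such perturbations goes back
to Kazhdan and Lusztig \cite{KL}. The block diagonal covectors of Section~2, and
the fact that their conjugates are dense, are due to Yakimova
\cite[Sect.~2, 5]{Ya}. The obstruction in the orthosymplectic case is a
skew-symmetric form on a space of odd dimension.

In \cite{GR}, the minimum of $\dim\gt q_\xi$ is taken over all covectors,
homogeneous or not. We denote this number by $\Ind\gt q$ and discuss it in the
last section. It is observed in \cite{GR} that $\Ind\gt g\le\rk\gt g$, and
equality is suggested. We show that in fact $\Ind\gt g=0$ for every simple
$\gt g$ in the list above. We also find $\Ind\gt g_e$ for all nilpotent elements
of $\gt{gl}(m|n)$. For $e\ne0$ in the other superalgebras, $\Ind\gt g_e$ is not
computed here.

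\section{Preliminaries}

The superalgebra $\gt g$ carries a non-degenerate even invariant form $(\,,\,)$.
Every even covector on $\gt g_e$ can be written as $\xi=(x,\cdot\,)$ with
$x\in\gt g_0$.

\begin{prop}\label{stab}
If $\xi=(x,\cdot\,)$, then
$(\gt g_e)_\xi=\{a\in\gt g_e\mid [x,a]\in[e,\gt g]\}$.
\end{prop}

\begin{proof}
We have $\xi([a,b])=([x,a],b)$, and the orthogonal complement of $\gt g_e$ is
$[e,\gt g]$.
\end{proof}

In particular, $\ind_1\gt g_e$ depends only on $e$ and on the $\gt g_0$-module
$\gt g_1$.

Let $U$ and $W$ be vector spaces, each equipped with a nilpotent operator $e$ and
an arbitrary operator $x$. We write $x_U$, $x_W$, etc., when the space has to be
indicated. Put
$$
d(W,U)=\dim\{A\in\Hom(W,U)\mid eA=Ae,\ \ xA-Ax=A'e-eA'\ \text{for some } A'\}.
$$
By Proposition~\ref{stab}, a summand $\Hom(W,U)$ of the $\gt g_0$-module $\gt g$
contributes $d(W,U)$ to the dimension of the stabiliser. The number $d(W,U)$ is
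the corank of a linear map that depends linearly on $(x_U,x_W)$. Hence it is upper
semicontinuous in $(x_U,x_W)$.

Set $D=\C[\eps]/(\eps^2)$. Let $U_\eps$ be the $D[t]$-module $U\otimes D$ on which
$t$ acts as $e+\eps x$. The two conditions on $A$ say exactly that $A+\eps A'$ is
a homomorphism $W_\eps\to U_\eps$. Therefore $d(W,U)$ is the dimension of the space
of reductions modulo $\eps$ of such homomorphisms. It depends only on the
isomorphism classes of $W_\eps$ and $U_\eps$, and it is additive in each of them.

Suppose that $e$ has a single Jordan block in $W$, of size $\nu$. By Nakayama's
lemma, $W_\eps$ is cyclic. Computing the characteristic polynomial of $e+\eps x$,
we get
\begin{equation}\label{cyc}
W_\eps\cong D[t]/(t^\nu-\eps a(t)),\qquad
a(t)=\sum_{i=0}^{\nu-1}\tr(xe^i)\,t^{\nu-1-i}.
\end{equation}
We then say that $W$ is a {\it block of type $(\nu,a)$}. Every polynomial $a$ of
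degree less than $\nu$ occurs for some $x$. If $(e,h,f)$ is an $\gt{sl}_2$-triple
in $\gt{gl}(W)$ and $x=f^i$ with $0\le i<\nu$, then $a$ is a non-zero multiple of
$t^{\nu-1-i}$.

\begin{lm}\label{two}
Let $W$ and $U$ be blocks of types $(\nu,a)$ and $(\lambda,b)$, and let
$\kappa=\min(\lambda,\nu)$. Then
$$
d(W,U)=\dim\,\C[t]/(t^\kappa,\ t^{\nu-\kappa}b-t^{\lambda-\kappa}a).
$$
In particular, $d(W,U)=0$ if $a(0)$ and $b(0)$ are distinct and non-zero.
\end{lm}

\begin{proof}
A homomorphism $W_\eps\to U_\eps$ is the same thing as an element of $U_\eps$
killed by $t^\nu-\eps a$. The reduction of such an element is killed by $t^\nu$.
So it equals $t^{\lambda-\kappa}p$ for a unique $p\in\C[t]/(t^\kappa)$. In
$U_\eps=D[t]/(t^\lambda-\eps b)$ we have
$$
(t^\nu-\eps a)(t^{\lambda-\kappa}p+\eps q)
=\eps\bigl((t^{\nu-\kappa}b-t^{\lambda-\kappa}a)p+t^\nu q\bigr).
$$
The right-hand side vanishes for some $q$ if and only if
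$(t^{\nu-\kappa}b-t^{\lambda-\kappa}a)p$ is divisible by $t^\kappa$. It remains
to note that the kernel and the cokernel of an operator on $\C[t]/(t^\kappa)$ have
equal dimensions.
\end{proof}

\section{General linear superalgebra}

Let $\gt g=\gt{gl}(m|n)$. Then $\gt g_0=\gt{gl}(U)\oplus\gt{gl}(W)$ and
$\gt g_1=\Hom(W,U)\oplus\Hom(U,W)$, where $\dim U=m$ and $\dim W=n$. Fix
decompositions $U=\bigoplus U_i$ and $W=\bigoplus W_j$ into Jordan blocks of $e$,
of sizes $\lambda_1\ge\lambda_2\ge\dots$ and $\nu_1\ge\nu_2\ge\dots$.

An operator $x$ is {\it block diagonal} if it preserves all these subspaces. Each
block then carries a polynomial \eqref{cyc}. We say that $x$ is {\it separating}
if, in addition, the constant terms of these polynomials are non-zero and pairwise
distinct.

\begin{thm}\label{A}
If $\gt g$ is $\gt{gl}(m|n)$, $\gt{sl}(m|n)$, or $\gt{psl}(n|n)$ with $n\ge2$,
then $\ind_1\gt g_e=0$ for every nilpotent $e\in\gt g_0$.
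\end{thm}

\begin{proof}
For a separating $x$, Lemma~\ref{two} gives $d(W,U)=d(U,W)=0$. This settles the
case of $\gt{gl}(m|n)$. Restricting the covector, we obtain the case of
$\gt{sl}(m|n)$, since the odd part of the centraliser does not change.

The covector descends to $\gt{psl}(n|n)$ if $\tr x_U=\tr x_W$. The trace of $x$ on
a block of type $(\nu,a)$ is the coefficient of $t^{\nu-1}$ in $a$. If some block
has size at least $2$, this coefficient can be adjusted without changing $a(0)$.
If $e=0$, we choose $2n$ distinct non-zero numbers such that the first $n$ and the
last $n$ have equal sums. This is possible for $n\ge2$.
\end{proof}

The next lemma allows us to obtain lower bounds from block diagonal operators. It
is a form of the theorem on generic stabilisers in \cite{Ya}.

\begin{lm}\label{dense}
Let $Z$ be the centraliser of $e$ in ${\rm GL}(W)$. The operators
$zxz^{-1}+[e,y]$, where $z\in Z$, $y\in\gt{gl}(W)$, and $x\in\gt{gl}(W)$ is
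separating, form a dense subset of $\gt{gl}(W)$.
\end{lm}

\begin{proof}
Consider the differential of the map $(z,x,y)\mapsto zxz^{-1}+[e,y]$ at a point
$(1,x,0)$. Its image contains the block diagonal operators and the subspace
$[\gt{gl}(W)_e,x]+[e,\gt{gl}(W)]$. For $i\ne j$ we have $d(W_i,W_j)=0$. This means
that, on $\Hom(W_i,W_j)$, the operator $\ad x$ maps $\Ker\ad e$ isomorphically
onto the cokernel of $\ad e$. Hence the image contains every $\Hom(W_i,W_j)$, and
the map is dominant.
\end{proof}

Note that $x$ and $zxz^{-1}+[e,y]$ define isomorphic modules $W_\eps$, because
conjugation by $1+\eps y$ changes $e$ by $\pm\eps[e,y]$.

\section{The orthosymplectic case}

In this section $U$ has a non-degenerate symmetric form $(\,,\,)$, and
$e_U,x_U\in\gt{so}(U)$. Let $\lambda$ be the partition formed by the sizes of the
Jordan blocks of $e_U$. Recall that $U$ is an orthogonal sum of single blocks of
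odd size and of pairs of blocks of equal even size, see \cite[Ch.~5]{CMc}.

For $\nu\ge1$, put $\chi_\lambda(\nu)=1$ if $\nu$ is not an odd part of $\lambda$
and the number of odd parts exceeding $\nu$ is odd. Otherwise put
$\chi_\lambda(\nu)=0$. In the notation of the Introduction, $\chi_\lambda(\nu)=1$
if and only if $o_{2i}<\nu<o_{2i-1}$ for some $i$.

Consider the subspace
$$
Z_\nu=\Ker e\cap\im e^{\nu-1}\subset U.
$$
Its dimension is the number of parts $\lambda_i\ge\nu$, and
$Z_\nu^\perp=\im e+\Ker e^{\nu-1}$. The even parts have even multiplicities.
Hence $\chi_\lambda(\nu)=1$ if and only if $\dim Z_\nu$ is odd and $\nu$ is not an
odd part of $\lambda$.

There are two bilinear forms on $Z_\nu$, namely,
$$
\omega_x(u,u')=(xu,u'),\qquad
\beta_\nu(u,u')=(v,u'),\ \text{ where } u=e^{\nu-1}v.
$$
The form $\omega_x$ is skew-symmetric, and every skew-symmetric form on $Z_\nu$
arises from some $x\in\gt{so}(U)$. The form $\beta_\nu$ is well defined, since
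$\Ker e^{\nu-1}\perp Z_\nu$. It is symmetric for odd $\nu$ and skew-symmetric for
even $\nu$, and its kernel is $Z_{\nu+1}$. Thus its rank is the multiplicity of
$\nu$ in $\lambda$.

\begin{lm}\label{socle}
Let $W$ be a block of type $(\nu,a)$ with $a(0)\ne0$. Then $d(W,U)=0$ if and only
if the form $\gamma=\omega_x-a(0)\beta_\nu$ on $Z_\nu$ is non-degenerate. For
$\nu=1$, the number $d(W,U)$ is the corank of $\gamma$.
\end{lm}

\begin{proof}
Let $N\subset U$ consist of the reductions of those elements of $U_\eps$ that are
killed by $t^\nu-\eps a$. Then $d(W,U)=\dim N$ and $eN\subset N$. So $N=0$ if and
only if $N\cap\Ker e=0$. For $\nu=1$ we have $N\subset\Ker e$. It therefore
suffices to identify $N\cap\Ker e$ with the left kernel of $\gamma$.

For $u\in\Ker e$ we have
$$
(t^\nu-\eps a)(u+\eps u')=\eps\bigl(e^{\nu-1}xu-a(0)u+e^\nu u'\bigr).
$$
If this vanishes, then $u\in\im e^{\nu-1}$, i.e., $u\in Z_\nu$. Conversely, let
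$u=e^{\nu-1}v\in Z_\nu$. A suitable $u'$ exists if and only if
$e^{\nu-1}(xu-a(0)v)\in\im e^\nu$. This is equivalent to
$xu-a(0)v\in\im e+\Ker e^{\nu-1}=Z_\nu^\perp$, that is, to $\gamma(u,Z_\nu)=0$.
\end{proof}

\begin{lm}\label{one}
Let $W$ be a block of type $(\nu,a)$ with $a(0)\ne0$. The minimum of $d(W,U)$ over
all $x_U\in\gt{so}(U)$ equals $\chi_\lambda(\nu)$.
\end{lm}

\begin{proof}
There are three possibilities.

{\bf (1)} The dimension of $Z_\nu$ is even, so that $\chi_\lambda(\nu)=0$. Take
$x$ such that $\omega_x$ is non-degenerate. After multiplying $x$ by a large
scalar, $\gamma$ is non-degenerate as well, and $d(W,U)=0$.

{\bf (2)} The dimension of $Z_\nu$ is odd and $\nu$ is an odd part of $\lambda$.
Again $\chi_\lambda(\nu)=0$. The form $\beta_\nu$ is symmetric and non-zero.
Choose $u$ with $\beta_\nu(u,u)\ne0$, and choose $x$ with $\Ker\omega_x=\C u$. In
the polynomial $s\mapsto\det(s\omega_x-a(0)\beta_\nu)$, the coefficient of
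$s^{\dim Z_\nu-1}$ is a non-zero multiple of $\beta_\nu(u,u)$. Hence $d(W,U)=0$
for a suitable multiple of $x$.

{\bf (3)} We have $\chi_\lambda(\nu)=1$. The form $\beta_\nu$ is skew-symmetric if
$\nu$ is even, and it is zero if $\nu$ is odd. Thus, for every $x$, $\gamma$ is a
skew-symmetric form on a space of odd dimension. By Lemma~\ref{socle},
$d(W,U)\ge1$.

To see that this bound is attained, write $U$ as an orthogonal sum $U'\oplus U''$
of $e$-stable subspaces, where $U'$ is a single Jordan block of odd size $o>\nu$.
The number of blocks of size at least $\nu$ in $U''$ is even. By {\bf (1)}, there
is an element of $\gt{so}(U'')$ for which $d(W,U'')=0$. Include $e_{U'}$ in an
$\gt{sl}_2$-triple $(e,h,f)$ in $\gt{so}(U')$. The operator $f^{o-2}$ is an odd
power of $f$, so it lies in $\gt{so}(U')$. Its multiples turn $U'$ into a block of
type $(o,ct)$ with an arbitrary $c\in\C$. Choose $c$ so that $ct-t^{o-\nu}a$ has a
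simple zero at $t=0$. Then Lemma~\ref{two} yields
$$
d(W,U')=\dim\C[t]/(t^\nu,\ ct-t^{o-\nu}a)=1.
$$
By additivity, $d(W,U)=1$.
\end{proof}

Now let $\gt g=\gt{osp}(m|2n)$. Here $\gt g_0=\gt{so}(U)\oplus\gt{sp}(W)$ and
$\gt g_1\cong\Hom(W,U)$, with $\dim U=m$ and $\dim W=2n$.

\begin{thm}\label{B}
Let $e\in\gt g_0$ be nilpotent, with Jordan types $\lambda$ in $U$ and
$(\nu_1,\nu_2,\dots)$ in $W$. Then
\begin{equation}\label{main}
\ind_1\gt g_e=\sum_j\chi_\lambda(\nu_j).
\end{equation}
\end{thm}

\begin{proof}
By Proposition~\ref{stab}, we have to find the minimum of $d(W,U)$ over
$x_U\in\gt{so}(U)$ and $x_W\in\gt{sp}(W)$.

Fix $x_U$. If $x_W\in\gt{gl}(W)$ is separating, then additivity and
Lemma~\ref{one} give
$$
d(W,U)\ge\sum_j\chi_\lambda(\nu_j).
$$
By Lemma~\ref{dense} and the remark following it, this inequality holds on a dense
subset of $\gt{gl}(W)$. By semicontinuity, it holds on the whole of $\gt{gl}(W)$,
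and in particular on $\gt{sp}(W)$.

For the opposite inequality we construct $x_W\in\gt{sp}(W)$. The space $W$ is an
orthogonal sum of single blocks of even size and of sums $W'\oplus W'^*$ of two
dual isotropic blocks of odd size \cite[Ch.~5]{CMc}. On a block of even size $\nu$,
take $f^{\nu-1}$, where $f$ belongs to a symplectic $\gt{sl}_2$-triple containing
$e$. This odd power of $f$ lies in the symplectic algebra. On $W'\oplus W'^*$, take
$(y,-y^*)$, where $y=f^{\nu-1}$ on $W'$ and $\nu=\dim W'$. In this way $W$ becomes
a direct sum of blocks $W_j$ of types $(\nu_j,a_j)$ with non-zero constants $a_j$.

For each $j$, Lemma~\ref{one} shows that $d(W_j,U)=\chi_\lambda(\nu_j)$ on a
non-empty open subset of $\gt{so}(U)$. Take $x_U$ in the intersection of these
subsets.
\end{proof}

\begin{ex}
Let $e$ be regular in $\gt g_0$, so that $W$ is one block of size $2n$. For
$\gt{osp}(2k+1|2n)$ we have $\lambda=(2k+1)$. The odd index is $1$ if $n\le k$ and
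$0$ otherwise. For $\gt{osp}(2k|2n)$ we have $\lambda=(2k-1,1)$. The odd index is
$1$ if $n<k$ and $0$ otherwise.
\end{ex}

\begin{ex}\label{ex2}
Suppose that $m\ge3$, $\lambda=(3,1^{m-3})$, and all blocks in $W$ have size $2$.
Then $\ind_1\gt g_e=n$.
\end{ex}

Formula \eqref{main} extends to an arbitrary $y\in\gt g_0$, provided that $\lambda$
and $(\nu_j)$ denote the Jordan types of $y$ at the eigenvalue $0$. Indeed, the
centraliser of the semisimple part of $y$ is a direct sum of general linear
superalgebras and of the orthosymplectic superalgebra of its kernel. One then
applies Theorems~\ref{A} and~\ref{B} to the nilpotent part of $y$.

\section{Exceptional superalgebras}

For an exceptional $\gt g$ we have $\gt g_0=\gt k\oplus\gt{sp}(W)$ and
$\gt g_1\cong\Hom(W,U)$, where $\dim W=2$ and $\gt k\subset\gt{so}(U)$, see
\cite{Ka}. If $\gt g=D(2,1;\alpha)$, then $\gt k=\gt{so}_4$. In the other two
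cases, $U$ and the Jordan types $\lambda$ of the nilpotent elements of $\gt k$ are
as follows:
$$
\begin{array}{c|c|c|l}
\gt g&\gt k&\dim U&\lambda\\ \hline
G(3)&G_2&7&(1^7),\ (2^2,1^3),\ (3,2^2),\ (3^2,1),\ (7)\\
F(4)&\gt{spin}_7&8&(1^8),\ (2^2,1^4),\ (2^4),\ (3,2^2,1),\ (3^2,1^2),\ (4^2),\ (7,1)
\end{array}
$$
The entries of the second row correspond, in this order, to the partitions $(1^7)$,
$(2^2,1^3)$, $(3,1^4)$, $(3,2^2)$, $(3^2,1)$, $(5,1^2)$, $(7)$ in the vector
representation of $\gt{so}_7$.

In both cases the corresponding group acts transitively on the non-zero vectors of
$U$ with any given scalar square. So $\gt ku=u^\perp$ for all $u\ne0$. If $u$ and
$u'$ are linearly independent, then $u'$ is not orthogonal to $u^\perp$. This
gives the following property:
\begin{equation}\label{plane}
\text{on any given plane in $U$, the form $(xu,u')$ is non-zero for generic
$x\in\gt k$.}
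\end{equation}

\begin{thm}\label{E}
Formula \eqref{main} holds for $D(2,1;\alpha)$, $G(3)$, and $F(4)$.
\end{thm}

\begin{proof}
The pair $(\gt g_0,\gt g_1)$ is the same for $D(2,1;\alpha)$ and for
$\gt{osp}(4|2)$. So this case follows from Proposition~\ref{stab} and
Theorem~\ref{B}.

Let $\gt g$ be $G(3)$ or $F(4)$. Since $\gt k\subset\gt{so}(U)$, Theorem~\ref{B}
shows that the odd index is at least the right-hand side of \eqref{main}. Given
$c\ne0$, we can choose $x_W$ so that $W$ is either a block of type $(2,c)$ or the
sum of blocks of types $(1,c)$ and $(1,-c)$, according as $e_W\ne0$ or $e_W=0$.
By semicontinuity in $(x_U,c)$, it suffices to prove the following. For $\nu=1,2$
there are $x\in\gt k$ and $c\ne0$ such that $d\le\chi_\lambda(\nu)$, where $d$
stands for $d(W',U)$ and $W'$ is a block of type $(\nu,c)$.

Suppose first that $\dim Z_{\nu+1}$ is $0$ or $2$. By \eqref{plane}, $\omega_x$ is
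non-degenerate on $Z_{\nu+1}=\Ker\beta_\nu$ for generic $x$. Then
$\omega_x-c\beta_\nu$ is non-degenerate for large $c$, and $d=0$ by
Lemma~\ref{socle}. We go through the partitions not covered by this argument.

\vskip0.5ex\noindent
{\it The case $\nu=1$.} Here $Z_1=\Ker e$, and five partitions remain.

For $\lambda=(7)$ we have $\dim Z_1=1$, so $d\le1$. For $\lambda=(3,2^2)$ we have
$\dim Z_1=3$ and $\beta_1=0$. By \eqref{plane}, the form $\omega_x$ has rank $2$
for generic $x$, so $d=1$. In both cases $\chi_\lambda(1)=1$.

For $\lambda=(7,1)$, $(2^4)$, and $(3,2^2,1)$ it is enough to find $x$ with
$\omega_x$ non-degenerate on $\Ker e$, for then $d=0$ when $c$ is small. If
$\lambda=(7,1)$, this is \eqref{plane}. In the other two cases,
$e_U=e'+e''\in\gt{so}_3\oplus\gt{so}_4\subset\gt{so}_7$ with $e'\ne0$. As a module
over this subalgebra, $U\cong\Hom(\C^2,\C^4)$, and $e''$ has blocks of size at most
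$2$ in $\C^4$. Let $x\in\gt{so}_3$ be the opposite element of an
$\gt{sl}_2$-triple containing $e'$. Then $\C^2$ is a block of type $(2,a)$ with a
non-zero constant $a$, and $\C^4$ is a sum of blocks of types $(1,0)$ and $(2,0)$.
Lemma~\ref{two} gives $d(\C^2,\C^4)=0$. In other words, $x$ induces an isomorphism
$\Ker e\to U/eU$, which says that $\omega_x$ is non-degenerate.

\vskip0.5ex\noindent
{\it The case $\nu=2$.} The partitions $(3,2^2)$, $(3,2^2,1)$, $(7)$, and $(7,1)$
remain. For each of them, $\chi_\lambda(2)=1$.

For the first two, take $x=0$. By Lemma~\ref{two}, the block of size $3$
contributes $1$ to $d$, and the smaller blocks contribute $0$.

Let $\lambda=(7)$, so that $e=e_U$ is regular in $G_2$. The non-zero element
$e^5\in\gt{so}_7$ has weight $10$ with respect to an $\gt{sl}_2$-triple in $G_2$
containing $e$. All weights of the seven-dimensional module $\gt{so}_7/G_2$ are at
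most $6$. Hence $e^5\in G_2$, and there is $x\in G_2$ with $\tr(xe^5)\ne0$. By
\eqref{cyc}, $U$ is then a block of type $(7,b)$ with $b'(0)\ne0$. Lemma~\ref{two}
gives $d=\dim\C[t]/(t^2,b)\le1$.

Finally, for $\lambda=(7,1)$ we may assume that $e_U\in G_2\subset\gt{spin}_7$.
Then $U=\C^7\oplus\C$ as a $G_2$-module. The same $x$ works, because the trivial
summand contributes $0$.
\end{proof}

Explicitly, the odd index in the exceptional types is non-zero only in the
following cases:
\begin{itemize}
\item for $D(2,1;\alpha)$, it is $1$ if all three components of $e$ in
$\gt g_0=\gt{sl}_2\oplus\gt{sl}_2\oplus\gt{sl}_2$ are non-zero;
\item for $G(3)$ with $\lambda=(3,2^2)$ or $(7)$, it is $2$ if $e_W=0$ and $1$ if
$e_W\ne0$;
\item for $F(4)$ with $\lambda=(3,2^2,1)$ or $(7,1)$, it is $1$ if $e_W\ne0$.
\end{itemize}

\begin{cor}
The equality $\ind_1\gt g_e=0$ holds for all nilpotent $e\in\gt g_0$ if and only if
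$\gt g$ is of type $A$, or is $\gt{osp}(1|2n)$ or $\gt{osp}(2|2n)$. In these cases
$U(\gt g_e)$ is prime for every $e$. In the other cases, $U(\gt g_e)$ is prime
whenever the sum \eqref{main} is zero.
\end{cor}

\begin{proof}
Type $A$ is Theorem~\ref{A}. For $\gt{osp}(m|2n)$ with $m\le2$, all parts of
$\lambda$ equal $1$, and $\chi_\lambda$ vanishes identically. For all other
$\gt g$, counterexamples are given by Example~\ref{ex2} and by the list above.
Primeness follows from Bell's theorem.
\end{proof}

\section{Inhomogeneous covectors}

We turn to the number $\Ind\gt q=\min_{\xi\in\gt q^*}\dim\gt q_\xi$ of \cite{GR}.
Clearly, $\Ind\gt q\le\ind_0\gt q+\ind_1\gt q$. An odd component of $\xi$ can make
the stabiliser much smaller.

Let $\xi$ be an even covector such that the form $S(a,b)=\xi([a,b])$ on $\gt q_1$
is non-degenerate, and let $S^*$ be the dual form on $\gt q_1^*$. Then
$\gt q_\xi\subset\gt q_0$. Each $\eta\in\gt q_1^*$ defines a symmetric form on
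$\gt q_\xi$ by
$$
Q_\eta(h,h')=S^*(\eta\circ\ad h,\ \eta\circ\ad h').
$$

\begin{lm}\label{schur}
We have $\Ind\gt q\le\dim\gt q_\xi-\rk Q_\eta$.
\end{lm}

\begin{proof}
The form attached to $\xi+\tau\eta$ has the matrix
$\left(\begin{smallmatrix}A&\tau B\\-\tau B^t&S\end{smallmatrix}\right)$, where $A$
is skew-symmetric with kernel $\gt q_\xi$. Its corank equals that of
$A+\tau^2BS^{-1}B^t$. The restriction of $BS^{-1}B^t$ to $\gt q_\xi$ is $Q_\eta$.
For small $\tau$, eliminate a complement of $\gt q_\xi$ in $\gt q_0$, on which $A$
is non-degenerate. What is left is $\tau^2(Q_\eta+O(\tau^2))$, and its rank is at
least $\rk Q_\eta$ for small $\tau\ne0$.
\end{proof}

\begin{thm}
If $\gt g$ is a simple basic classical Lie superalgebra with $\gt g_1\ne0$, then
$\Ind\gt g=0$.
\end{thm}

\begin{proof}
Let $\xi=(x,\cdot\,)$, where $x$ is a generic element of a Cartan subalgebra
$\gt h\subset\gt g_0$. Then $\gt g_\xi=\gt h$, and $S$ pairs the odd root spaces
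$\gt g_\alpha$ and $\gt g_{-\alpha}$. The subspace $\gt g_1$ generates $\gt g$, and
$\gt g$ has no centre. Hence there are odd roots $\alpha_1,\dots,\alpha_r$ forming
a basis of $\gt h^*$. Choose $\eta_i^\pm\in(\gt g_{\pm\alpha_i})^*$ with
$S^*(\eta_i^+,\eta_i^-)=1$, and set $\eta=\sum(\eta_i^++\eta_i^-)$. Then
$$
Q_\eta(h,h')=-2\sum_i\alpha_i(h)\alpha_i(h').
$$
This form is non-degenerate, and Lemma~\ref{schur} applies.
\end{proof}

Now let $\gt g=\gt{gl}(m|n)$ with $m,n\ge1$, and keep the notation of Section~2.
Interchanging $U$ and $W$ if necessary, we may assume that $\lambda_1\ge\nu_1$.

\begin{thm}
For every nilpotent $e\in\gt{gl}(m|n)_0$ with $\lambda_1\ge\nu_1$,
$$
\Ind\gt g_e=\nu_1+\sum_i\max(\lambda_i-\nu_1,0).
$$
\end{thm}

\begin{proof}
Denote the right-hand side by $c$. Let $\gt h\subset\gt g_e$ be the subalgebra of
block diagonal elements. It is commutative, of dimension $m+n$, and consists of the
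tuples $h=(p_i;q_j)$ with $p_i\in\C[t]/(t^{\lambda_i})$ and
$q_j\in\C[t]/(t^{\nu_j})$. Put $R_{ij}=\C[t]/(t^{\min(\lambda_i,\nu_j)})$.

The odd part of $\gt g_e$ is the direct sum of the spaces
$H_{ij}^+=\Hom(W_j,U_i)\cap\gt g_e$ and $H_{ij}^-=\Hom(U_i,W_j)\cap\gt g_e$. Each
of them is a free $R_{ij}$-module of rank one, where $t$ acts by composition with
$e$. The operator $\ad h$ acts on $H^\pm_{ij}$ as multiplication by
$\pm\Delta_{ij}(h)$, where $\Delta_{ij}(h)=p_i-q_j\in R_{ij}$.

Let $\gt z\subset\gt h$ be the common kernel of all the maps $\Delta_{ij}$. For
$s<\nu_1$, the equations of $\gt z$ say that the coefficients of $t^s$ coincide in
all blocks of size greater than $s$. For $s\ge\nu_1$, they impose no condition on
these coefficients. Hence $\dim\gt z=c$.

Suppose that the even component of a covector on $\gt g_e$ is $(x,\cdot\,)$ with a
block diagonal $x$. Then it vanishes on $[\gt h,(\gt g_e)_0]$. Since $\gt z$
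commutes with $(\gt g_e)_1$, the stabiliser of the covector contains $\gt z$,
whatever the odd component is. By Lemma~\ref{dense}, applied to $U$ and to $W$, the
conjugates of such covectors under the centraliser of $e$ in
${\rm GL}(U)\times{\rm GL}(W)$ are dense in $\gt g_e^*$. Thus $\Ind\gt g_e\ge c$.

Conversely, let $\xi=(x,\cdot\,)$ with a separating $x$. By Proposition~\ref{stab}
and Lemma~\ref{two}, we have $(\gt g_e)_\xi=\gt h$. The form $S$ is the orthogonal
sum of perfect pairings between $H_{ij}^+$ and $H_{ij}^-$, and $S(ta,b)=S(a,tb)$.
Let $\Gamma$ be the set of pairs $(i,j)$ with $i=1$ or $j=1$. For
$(i,j)\in\Gamma$, choose generators $\eta_{ij}^\pm$ of the $R_{ij}$-modules
$(H_{ij}^\pm)^*$, and let $\eta$ be the sum of all of them. Then
$$
Q_\eta(h,h')=-2\sum_{(i,j)\in\Gamma}
S^*\bigl(\Delta_{ij}(h)\eta_{ij}^+,\ \Delta_{ij}(h')\eta_{ij}^-\bigr).
$$
So $Q_\eta$ is the pull-back of a non-degenerate form under the map
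$\gt h\to\bigoplus_\Gamma R_{ij}$ with components $\Delta_{ij}$. This map is
surjective: put $p_1=0$, choose the $q_j$ first, and then the $p_i$ with $i\ge2$.
Therefore
$$
\rk Q_\eta=n+\sum_{i\ge2}\min(\lambda_i,\nu_1)=m+n-c.
$$
Lemma~\ref{schur} now gives $\Ind\gt g_e\le c$.
\end{proof}

It would be interesting to find $\Ind\gt g_e$ in the orthosymplectic case as well.

\end{document}
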